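# A short proof that singular integrals are bounded on $C^{1,\alpha}$ intrinsic graphs in the Heisenberg group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chousionis, Fässler and Orponen proved that a 3-dimensional Calderón–Zygmund operator in the Heisenberg group that is uniformly $L^2$ bounded on vertical planes is $L^2$ bounded on the intrinsic graph of every compactly supported $C^{1,\alpha}$ function. We give a short, self-contained proof. Flatness of the graph follows from the first derivative test, applied to one explicit function of two points. The $L^2$ bound follows from a Hölder estimate and Krein's power trick. We use no $T1$ theorem, dyadic cubes, area formula or characteristic curves.

## 1. Introduction

### Kernels

The Heisenberg group $\mathbb H$ is $\mathbb R^3$ with the product
$$(x,y,t)(x',y',t')=\big(x+x',\,y+y',\,t+t'+\tfrac12(xy'-x'y)\big).$$
Thus $z^{-1}=-z$. We use the norm $\|(x,y,t)\|=((x^2+y^2)^2+16t^2)^{1/4}$, the left-invariant metric $d(p,q)=\|q^{-1}p\|$, and closed balls $B(p,r)$. A *vertical plane* is a two-dimensional linear subspace containing the $t$-axis. On such a plane the product is ordinary addition, and the Hausdorff measure $\mathcal H^3$ is a fixed multiple of Euclidean area.

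A *Calderón–Zygmund kernel* is a continuous function $K:\mathbb H\setminus\{0\}\to\mathbb R^m$ such that, for some $\beta\in(0,1]$,
$$|K(z)|\le \frac{C_K}{\|z\|^{3}},\qquad |K(z)-K(z')|\le C_K\frac{d(z,z')^\beta}{\|z\|^{3+\beta}}\quad\text{if } d(z,z')\le\tfrac12\|z\|. \tag{1}$$
For a measure $\mu$ and $\varepsilon>0$, set
$$T_{\mu,\varepsilon}f(p)=\int_{d(p,q)>\varepsilon}K(q^{-1}p)f(q)\,d\mu(q).$$
We call $K$ *uniformly $L^2$ bounded on vertical planes* if, for $\mu=\mathcal H^3|_V$, these operators are bounded on $L^2(\mu)$ uniformly in $\varepsilon$ and in the vertical plane $V$.

### Graphs

Rotations about the $t$-axis are isometric automorphisms and preserve the hypotheses on $K$. It therefore suffices to consider graphs over $\mathbb W=\{x=0\}\cong\mathbb R^2$. We use the coordinates
$$[x,y,t]:=(0,y,t)(x,0,0)=(x,y,t-\tfrac12xy).$$
Writing $p=[x_p,y_p,t_p]$, one has
$$p^{-1}q=\big[x_q-x_p,\ y_q-y_p,\ t_q-t_p-x_p(y_q-y_p)\big]. \tag{2}$$
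The *intrinsic graph* of $\phi:\mathbb R^2\to\mathbb R$ is $\Gamma=\Phi(\mathbb R^2)$, where $\Phi(y,t)=[\phi(y,t),y,t]$. By (2), for $p\in\Gamma$ the set $p^{-1}\Gamma$ is the intrinsic graph of
$$\phi_p(y,t)=\phi(y_p+y,\ t_p+t+x_py)-x_p .$$

Put $\rho(y,t)=\max\{|y|,|t|^{1/2}\}$, which is comparable to $\|(0,y,t)\|$. For $0<\alpha\le1$, we write $\phi\in C^{1,\alpha}(\mathbb W)$ if there are $g:\Gamma\to\mathbb R$ and $H\ge1$ such that, for all $p,q\in\Gamma$,
$$\phi_p(y,t)=g(p)y+o(\rho(y,t))\quad\text{as }(y,t)\to0, \tag{3}$$
$$|g(q)-g(p)|\le H\rho(y,t)^\alpha,\quad\text{where }p^{-1}q=[x,y,t]. \tag{4}$$
This is [CFO, Definition 2.16] in coordinates, and $g\circ\Phi$ is the intrinsic gradient $\nabla^\phi\phi$.

> **Theorem** (Chousionis–Fässler–Orponen [CFO, Theorem 1.1]). Let $\phi\in C^{1,\alpha}(\mathbb W)$ have compact support. Let $K$ be a Calderón–Zygmund kernel that is uniformly $L^2$ bounded on vertical planes. Let $\mu$ be a Radon measure supported on $\Gamma$ with $\mu(B(p,r))\le C_\mu r^3$ for $p\in\operatorname{spt}\mu$ and $r>0$. Then
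> $$\sup_{\varepsilon>0}\|T_{\mu,\varepsilon}\|_{L^2(\mu)\to L^2(\mu)}<\infty .$$
> In particular, this holds for every 3-Ahlfors–David regular measure supported on $\Gamma$, and for $\mathcal H^3|_\Gamma$.

### Previous work

The proof in [CFO] has a geometric part and an analytic part. The geometric part shows that $\Gamma$ is close to its tangent planes. It follows characteristic curves of the Burgers equation $\phi_y+\phi\phi_t=\nabla^\phi\phi$ and uses the structure theory of $\mathbb H$-regular surfaces. The analytic part verifies the testing conditions of a $T1$ theorem on Christ cubes with thin boundaries. It also uses the area formula, the Ahlfors regularity of intrinsic Lipschitz graphs and the maximal theorem.

Di Donato, Fässler and Orponen [DFO] extended the flatness estimate to higher Heisenberg groups. Chousionis, Li and Zhang [CLZ] extended the theorem to step 2 Carnot groups and to certain non-compactly supported functions. Theirs is the only other proof of the full theorem that I know, and it follows the scheme of [CFO]. For the Riesz kernel, Fässler and Orponen [FO] proved boundedness on intrinsic Lipschitz graphs with additional vertical regularity. Chousionis, Li and Young [CLY] showed that intrinsic Lipschitz regularity alone is not enough.

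### What is new

The contribution of this note is the proof, which replaces both parts of the original argument.

1. **Geometry.** The flatness estimate is derived directly from (3) and (4) by a single maximum argument (Lemma 1). No differential equation is solved. Maximizing a function of two points is a standard device in the theory of viscosity solutions; see [IL].

2. **Analysis.** Let $U$ be the small-scale part of the operator. Since vertical planes are invariant under $z\mapsto z^{-1}$, the bounded functions $U1$ and $U^*1$ have the same main term, and their difference is Hölder continuous. After we subtract multiplication by $U1$, both the operator and its adjoint are therefore bounded on a Hölder space. Iterating the Cauchy–Schwarz inequality then gives the $L^2$ bound. This last device is due to Krein [K]; it has been applied to singular integrals in [W, FMM, G, B]. The large-scale part is simply a Hilbert–Schmidt perturbation of the operator on $\mathbb W$.

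From [CFO] we keep the dyadic splitting of the kernel and the idea of comparing its integrals over $\Gamma$ and over a tangent plane (Section 4), but we quote none of their results. The only outside tools are Plancherel's theorem, Schur's test, the Hilbert–Schmidt bound, the $5r$-covering lemma and basic measure theory.

### Conventions

Working with components, we take $K$ and all functions to be real valued. By (3) and (4), $\phi$ and $g\circ\Phi$ are continuous. Both vanish off $\operatorname{spt}\phi$, so we can fix $L\ge1$ with
$$|\phi|\le L,\qquad |g|\le L.$$
Constants in $\lesssim$ and $O(\cdot)$ may depend on $\phi$, $K$ and $C_\mu$. They never depend on points, scales or truncation parameters.

## 2. Flatness

**Lemma 1.** *For $p\in\Gamma$, $|y|\le1$ and $t\in\mathbb R$,*
$$|\phi_p(y,t)-g(p)y|\lesssim\rho(y,t)^{1+\alpha/2}.$$

*Proof.* For $p,q\in\Gamma$ write $p^{-1}q=[x,y,t]$, so that $x=\phi_p(y,t)$. We consider only pairs with $|y|\le1$. Define $v$ and $u\ge0$ by
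$$v=x-g(p)y,\qquad u^{1+\alpha/2}=|v|.$$
Then $|v|\le3L$, and hence $u^{\alpha/2}\le 3L$. With $M=22HL$, we claim that
$$F(p,q):=u^2-M|y|u-3H|t|\le0 .$$
The claim gives $u\le M|y|+\sqrt{3H|t|}$, which proves the lemma.

Suppose that $F>0$ somewhere. At every such pair,
$$M|y|<u\quad\text{and}\quad 3H|t|<u^2. \tag{5}$$
In particular $v\neq0$, so $p$ or $q$ lies in the compact set $\Phi(\operatorname{spt}\phi)$. Also $x$, $y$ and $t$ are bounded. Thus $\{F>0\}$ is bounded, and the continuous function $F$ attains a positive maximum. Fix a maximizing pair $(p,q)$. By (5) we have $\rho(y,t)\le u$, so (4) gives
$$|g(q)-g(p)|\le Hu^\alpha .$$

Consider the curve $p_s=\Phi(y_p+s,\ t_p+sx_p)$ in $\Gamma$. Its first coordinate is $x_p+\phi_p(s,0)$, which by (3) has derivative $g(p)$ at $s=0$. Define $q_s$ in the same way. We vary the pair as follows:
$$(p_s,q_s)\ \text{ if }y=0,\qquad\qquad (p,q_s)\ \text{ if }y\ne0 .$$
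In the first variation $y$ stays zero, and in the second $g(p)$ stays fixed, so $g$ is never differentiated. Let a dot denote the derivative at $s=0$. In both cases (2) gives
$$\dot t=x,\qquad \dot v=g(q)-g(p).$$
Since $v\ne0$, the function $u$ is differentiable at $s=0$, with $(1+\frac\alpha2)u^{\alpha/2}|\dot u|=|\dot v|$. Hence
$$|\dot u|\le Hu^{\alpha/2}\le 3HL .$$

*Case $y=0$.* Here $t\neq0$, since otherwise $p=q$. So $F$ is differentiable along the variation. As $|x|=u^{1+\alpha/2}$,
$$|\dot F|\ge3H|x|-2u|\dot u|\ge Hu^{1+\alpha/2}>0 .$$
This is impossible at a maximum.

*Case $y\ne0$.* Here $\dot y=1$, and $|x|\le u^{1+\alpha/2}+L|y|\le4Lu$. Move $s$ in the direction that decreases $|y|$, which preserves the constraint $|y|\le1$. By (5), the one-sided derivative of $F$ in this direction is at least
$$Mu-(2u+M|y|)|\dot u|-3H|x|\ \ge\ (M-9HL-12HL)u>0 .$$
This is also impossible at a maximum. ∎

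## 3. Reduction to one measure

Let $\sigma$ be the image of Lebesgue measure on $\mathbb R^2$ under $\Phi$. The map $(y,t)\mapsto(y_p+y,t_p+t+x_py)$ preserves area. So for $p\in\Gamma$ and bounded Borel $k$ with bounded support,
$$\int k(p^{-1}q)\,d\sigma(q)=\int_{\mathbb R^2}k([\phi_p(y,t),y,t])\,dy\,dt. \tag{6}$$
We also have
$$\rho(y,t)\le\|[x,y,t]\|\le|x|+3\rho(y,t). \tag{7}$$
The first inequality follows from $|t|\le|t-\frac12xy|+\frac14(x^2+y^2)$, and the second from the triangle inequality. By (6) and (7),
$$\sigma(B(p,r))\le4r^3\qquad(p\in\Gamma,\ r>0). \tag{8}$$

**Lemma 2.** *We have $\mu\lesssim\sigma$ and $\mathcal H^3|_\Gamma\lesssim\sigma$.*

*Proof.* Lemma 1 gives $|\phi_p|\lesssim\rho$ where $\rho\le1$. By (6) and (7), it follows that $\sigma(B(p,r))\gtrsim r^3$ for $p\in\Gamma$ and $r\le1$.

Let $\Omega\subset\mathbb H$ be open and let $0<\eta\le1$. The $5r$-covering lemma gives disjoint balls $B(p_i,s_i)\subset\Omega$, with $p_i\in\Gamma$ and $s_i\le\eta$, such that the balls $B(p_i,5s_i)$ cover $\Gamma\cap\Omega$. Then $\sum s_i^3\lesssim\sigma(\Omega)$. Hence $\mu(\Omega)\lesssim\sigma(\Omega)$, and letting $\eta\to0$ gives $\mathcal H^3(\Gamma\cap\Omega)\lesssim\sigma(\Omega)$. Outer regularity of $\sigma$ finishes the proof. ∎

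By (8) and Lemma 2, $\mathcal H^3|_\Gamma$ satisfies the growth hypothesis of the theorem. Moreover, $d\mu=h\,d\sigma$ with $h$ bounded. Since $T_{\mu,\varepsilon}f=T_{\sigma,\varepsilon}(hf)$,
$$\|T_{\mu,\varepsilon}\|_{L^2(\mu)\to L^2(\mu)}\le\|h\|_\infty\|T_{\sigma,\varepsilon}\|_{L^2(\sigma)\to L^2(\sigma)}.$$
It therefore suffices to prove the theorem for $\sigma$.

## 4. Cancellation

Fix a smooth nonincreasing function $\chi$ on $[0,\infty)$ that equals $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$. For $j\ge0$ put $r_j=2^{-j}$ and
$$K_j(z)=\big(\chi(\|z\|/r_j)-\chi(\|z\|/r_{j+1})\big)K(z),\qquad K_j^*(z)=K_j(z^{-1}).$$
Both kernels are supported in $\{r_j/4\le\|z\|\le r_j\}$.

**Lemma 3.** *For $k\in\{K_j,K_j^*\}$ and all $z,z'\in\mathbb H$,*
$$|k(z)|\lesssim r_j^{-3},\qquad |k(z)-k(z')|\lesssim r_j^{-3}\min\{1,\,d(z,z')/r_j\}^{\beta/2}.$$

*Proof.* The first bound is immediate. For the second, write $r=r_j$ and $z'=zw$, so that $\|w\|=d(z,z')$. By the first bound we may assume $\|w\|\le r/8$. Interchanging $z$ and $z'$ if necessary, we may also assume $r/4\le\|z\|\le r$.

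The cutoff in $K_j$ is $O(1/r)$-Lipschitz, so (1) gives the estimate for $K_j$, even with exponent $\beta$. To obtain it for $K_j^*$, apply that estimate to $z^{-1}$ and $z'^{-1}$. Since $zwz^{-1}=w\cdot(0,0,\tau)$ with $|\tau|\le\|z\|\|w\|$, their distance is
$$\|zwz^{-1}\|\le\|w\|+2\sqrt{r\|w\|}\le3r\,(\|w\|/r)^{1/2}.\qquad∎$$

Define
$$U_jf(p)=\int K_j(q^{-1}p)f(q)\,d\sigma(q),\qquad p\in\Gamma.$$
By (8) and Schur's test, $U_j$ is bounded on $L^2(\sigma)$. Its adjoint $U_j^*$ is given by the same formula with $K_j^*$ in place of $K_j$. Set
$$b_j=U_j1,\qquad b_j^*=U_j^*1,\qquad\theta=\alpha\beta/4 .$$

**Lemma 4.** *Uniformly on $\Gamma$, and for all $n,j\ge0$,*
$$\Big|\sum_{i<n}b_i\Big|+\Big|\sum_{i<n}b_i^*\Big|\lesssim1,\qquad |b_j-b_j^*|\lesssim r_j^\theta .$$

*Proof.* Let $V$ be a vertical plane, equipped with Euclidean area, and let $G=K\mathbf 1_{\{r<\|\cdot\|\le R\}}$ on $V$, where $0<r<R<\infty$. Convolution with $G$ is the difference of two truncated operators, so by hypothesis it has norm $\lesssim1$ on $L^2(V)$. By Plancherel's theorem this norm equals $\|\widehat G\|_\infty$. Since $\widehat G$ is continuous, $|\int_VG|=|\widehat G(0)|\lesssim1$. The partial sums
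$$\sum_{i<n}K_i=\int_{1/2}^1K\mathbf 1_{\{2^{-n}s<\|\cdot\|\le s\}}\,|\chi'(s)|\,ds$$
are averages of such functions. Therefore
$$\Big|\sum_{i<n}\int_VK_i\Big|\lesssim1. \tag{9}$$

Now fix $p\in\Gamma$ and put $a=g(p)$. By (6), each of $b_j(p)$ and $b_j^*(p)$ has the form
$$\int k([\phi_p(y,t),y,t])\,dy\,dt,\qquad k\in\{K_j,K_j^*\}.$$
We replace $\phi_p(y,t)$ by $ay$. By (7), both the old and the new integrand vanish off the set $\{\rho\le r_j\}$, which has area $4r_j^3$. On that set, Lemma 1 gives
$$d\big([\phi_p(y,t),y,t],[ay,y,t]\big)=|\phi_p(y,t)-ay|\lesssim r_j^{1+\alpha/2}.$$
So by Lemma 3 the replacement changes the integral by $O(r_j^\theta)$.

The map $(y,t)\mapsto[ay,y,t]=(ay,y,t-\frac12ay^2)$ parametrizes the vertical plane $V_p=\{x=ay\}$, with constant area element $\sqrt{1+a^2}$. Since $z^{-1}=-z$, the kernels $K_j$ and $K_j^*$ have the same integral over $V_p$. Thus **both** $b_j(p)$ and $b_j^*(p)$ equal
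$$\frac1{\sqrt{1+a^2}}\int_{V_p}K_j+O(r_j^\theta).$$
Subtracting gives the second assertion. Summing and using (9) gives the first. ∎

## 5. Small scales

**Proposition 5.** *The operators $T_{\sigma,\varepsilon}-T_{\sigma,1}$, $0<\varepsilon<1$, are uniformly bounded on $L^2(\sigma)$.*

*Proof.* Choose $N\ge0$ with $r_N/2<\varepsilon\le r_N$, and put
$$U=\sum_{j<N}U_j,\qquad b=U1,\qquad b^*=U^*1,\qquad Sf=Uf-bf.$$
The kernels of $U$ and $T_{\sigma,\varepsilon}-T_{\sigma,1}$ differ only where $r/2\le d(p,q)\le r$ with $r=1$ or $r=r_N$, and there the difference is $O(r^{-3})$. By (8) and Schur's test, the two operators differ by an operator of norm $\lesssim1$. Also $|b|\lesssim1$ by Lemma 4. So it suffices to bound $S$ on $L^2(\sigma)$, uniformly in $N$.

Let $\gamma=\theta/2$, and let $\Lambda$ be the algebra of functions on $\Gamma$ with finite norm
$$\|f\|_\Lambda=\sup|f|+\sup_{p\ne p'}\frac{|f(p)-f(p')|}{d(p,p')^\gamma}.$$
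Below, $p,p'\in\Gamma$ are distinct and $\delta=d(p,p')$. Since $\theta\le\beta/2$, Lemma 3 also holds with exponent $\theta$.

**Step 1: $U-b$ and $U^*-b^*$ have norm $\lesssim1$ on $\Lambda$.** Let $\|f\|_\Lambda\le1$. We have $Sf=\sum_{j<N}f_j$, where
$$f_j(p)=\int K_j(q^{-1}p)\big(f(q)-f(p)\big)\,d\sigma(q).$$
By (8), $|f_j|\lesssim r_j^\gamma$. Hence $|Sf|\lesssim1$, and the terms with $r_j<\delta$ contribute $O(\delta^\gamma)$ to $Sf(p)-Sf(p')$. For $r_j\ge\delta$, write
$$f_j(p)-f_j(p')=\int\big(K_j(q^{-1}p)-K_j(q^{-1}p')\big)\big(f(q)-f(p)\big)\,d\sigma(q)+\big(f(p')-f(p)\big)b_j(p').$$
The integrand vanishes off $B(p,2r_j)$. By Lemma 3 and (8), the integral is at most a constant times
$$(\delta/r_j)^\theta r_j^\gamma=\delta^\gamma(\delta/r_j)^\gamma$$
in absolute value. These bounds sum to $O(\delta^\gamma)$ over $r_j\ge\delta$. The indices $j<N$ with $r_j\ge\delta$ form an initial segment, so by Lemma 4 the terms containing $b_j(p')$ also sum to $O(\delta^\gamma)$. Thus $\|Sf\|_\Lambda\lesssim1$. The same argument with $K_j^*$ treats $U^*-b^*$.

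**Step 2: $\|b-b^*\|_\Lambda\lesssim1$.** Put $e_j=b_j-b_j^*$. Lemma 4 gives $|e_j|\lesssim r_j^\theta$, so $|b-b^*|\lesssim1$. Integrating the estimate of Lemma 3 over $B(p,r_j)\cup B(p',r_j)$ gives $|e_j(p)-e_j(p')|\lesssim(\delta/r_j)^\theta$. Splitting the sum at $r_j=\sqrt\delta$, we obtain
$$\sum_j|e_j(p)-e_j(p')|\lesssim\sum_j\min\{r_j,\ \delta/r_j\}^\theta\lesssim\delta^{\theta/2}=\delta^\gamma .$$

**Step 3: Krein's argument.** We have
$$S=U-b,\qquad S^*=(U^*-b^*)+(b^*-b).$$
By Steps 1 and 2, both operators have norm at most $C_0$ on $\Lambda$, with $C_0$ independent of $N$. Since $U$ is a finite sum, $A=S^*S$ is also a bounded positive operator on $L^2(\sigma)$, with a norm that might a priori depend on $N$.

Let $f$ be Lipschitz and compactly supported on $\Gamma$, with $\|f\|_2=1$. By Cauchy–Schwarz,
$$\langle A^nf,f\rangle^2\le\|A^nf\|_2^2=\langle A^{2n}f,f\rangle .$$
Hence, when $n$ is a power of $2$,
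$$\|Sf\|_2^{2n}=\langle Af,f\rangle^n\le\langle A^nf,f\rangle\le\|A^nf\|_\infty\|f\|_1\le C_0^{2n}\|f\|_\Lambda\|f\|_1 .$$
Taking $2n$-th roots and letting $n\to\infty$ gives $\|Sf\|_2\le C_0$. Compactly supported Lipschitz functions are dense in $L^2(\sigma)$, so $S$ has norm at most $C_0$ there. ∎

## 6. Large scales

**Proposition 6.** *The operators $T_{\sigma,\varepsilon}$, $\varepsilon\ge1$, are uniformly bounded on $L^2(\sigma)$.*

*Proof.* Identify $L^2(\sigma)$ with $L^2(\mathbb R^2)$ through $\Phi$. Then $T_{\sigma,\varepsilon}$ has the kernel
$$k_\phi(w,w')=\big(K\mathbf 1_{\{\|\cdot\|>\varepsilon\}}\big)\big(\Phi(w')^{-1}\Phi(w)\big).$$
Let $k_0$ be the corresponding kernel for the zero function. It is the kernel of the truncated operator on $\mathbb W$, which has norm $\lesssim1$ by hypothesis.

Summing (8) over dyadic annuli gives $\int_{d(p,q)>1}d(p,q)^{-6}\,d\sigma(q)\lesssim1$ for $p\in\Gamma$. So for every $w$,
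$$\int\big(|k_\phi(w,w')|^2+|k_\phi(w',w)|^2\big)\,dw'\lesssim1,$$
and the same holds for $k_0$. But $k_\phi(w,w')=k_0(w,w')$ unless $w$ or $w'$ lies in $\operatorname{spt}\phi$. Consequently
$$\iint|k_\phi-k_0|^2\,dw\,dw'\lesssim\operatorname{area}(\operatorname{spt}\phi)<\infty .$$
The difference of the two operators thus has Hilbert–Schmidt norm $\lesssim1$. ∎

Propositions 5 and 6 bound $T_{\sigma,\varepsilon}$ uniformly for all $\varepsilon>0$. By Section 3, this proves the theorem. ∎

**Remark.** In [CFO, Theorem 2.10] the hypothesis on vertical planes is replaced by *annular boundedness*. That condition implies
$$\Big|\int_V\big(\chi(\|z\|/R)-\chi(\|z\|/r)\big)K(z)\,dz\Big|\lesssim1 \tag{10}$$
for all $0<r<R$ and all vertical planes $V$. Our proof gives that version too.

Indeed, we used the hypothesis on planes only for (9) and, in Proposition 6, for the plane $\mathbb W$. Estimate (9) is a case of (10), so Proposition 5 still holds. Apply it with $\phi=0$ to the kernels $R^3K(Rx,Ry,R^2t)$, which satisfy (1) and (10) with the same constants. After rescaling, $T_{\nu,\varepsilon}-T_{\nu,R}$ is bounded on $L^2(\nu)$ uniformly in $0<\varepsilon<R$, where $\nu$ is area on $\mathbb W$. By Cauchy–Schwarz, $T_{\nu,R}f\to0$ pointwise as $R\to\infty$. Fatou's lemma then gives the bound on $\mathbb W$ needed in Proposition 6.
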